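\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}

\title{Orbifold Quivers, Total Monodromy and\\ Picard-Lefschetz Classes in Higher Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quivers of D3-branes at a toric Calabi-Yau singularity are read off from the vanishing cycles of the mirror curve. For del Pezzo singularities this curve is a torus, and the Picard-Lefschetz classes are governed by Diophantine equations. We extend the classification to arbitrary genus. For every toric diagram of lattice width two, a single equation in the mapping class group has exactly one Picard-Lefschetz class of solutions, up to homeomorphism of the curve. This covers the orbifolds $\C^3/\Z_{2k+1}$ with weights $(1,k,k)$, the cones over $Y^{p,q}$, and all toric geometries with two compact divisors. We also show that the equation cannot be replaced by its image in homology. For $\C^3/\Z_5$ we construct a quiver with the same integral Euler form and the same $Sp(4,\Z)$ monodromy as the orbifold, but in a different class.

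\medskip\noindent
\textbf{Keywords:} D-brane Probes, Mirror Symmetry, Picard-Lefschetz Transformations, Mapping Class Groups
\end{abstract}

\section{Introduction}

Mirror symmetry turns the gauge theory on D3-branes at a toric Calabi-Yau singularity into a problem about curves on a Riemann surface. The mirror geometry is
\[
W(s,y)=z,\qquad w_1w_2=z-z_*,
\]
where $W$ is a Laurent polynomial whose Newton polygon $\Delta$ is the toric diagram. Each gauge group comes from a path joining $z_*$ to a critical value of $W$, and hence from a vanishing cycle $C_a$ on the curve $W=z_*$. The quiver matrix is $C_a\cdot C_b$. A change of paths acts by the Picard-Lefschetz (PL) moves
\[
(C_a,C_{a+1})\mapsto (T_{C_a}C_{a+1},\,C_a)
\]
and their inverses, where $T_C$ is the positive Dehn twist. These moves, also called Hurwitz moves, preserve the total monodromy $\varphi=T_{C_1}\cdots T_{C_n}$.

Feng, Hanany, He and Iqbal \cite{FHHI}, building on \cite{DHIZ}, proposed that the monodromy conversely classifies the quivers. For del Pezzo singularities they expressed this by the Diophantine equation $\mathrm{Tr}\,K=2$, with $K\in SL(2,\Z)$. For $\C^3/\Z_5$, whose curve has genus two, they wrote $\det(M-1)=0$ with $M\in Sp(4,\Z)$. They closed by asking for classifying equations for orbifolds.

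Much has since been proved in genus one. The numerical problem was studied in \cite{dTVdB,Kuz}, and Harder and Thompson \cite{HT} classified the genus one Lefschetz fibrations with del Pezzo monodromy. Recently all geometric helices on a del Pezzo surface were shown to be connected by Seiberg dualities and elementary symmetries \cite{Bou,NVdB}.

In higher genus, Siebert and Tian \cite{ST} proved that genus two fibrations over the sphere with irreducible fibres and transitive monodromy are holomorphic. Xie \cite{Xie} has used genus two factorizations to organize Seiberg-Witten geometries. Wendl's theorem on fillings of the three-torus \cite{Wendl} bears on the total space $(\C^*)^2$, but a total space need not determine its fibration \cite{Baykur}. We know of no earlier classification for the mirror curves of higher genus.

Let $F$ be the compact surface with boundary obtained by cutting off the punctures of the curve $W=z_*$. We regard $\varphi$ as a mapping class fixing $\partial F$ pointwise.

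\begin{theorem}\label{main}
Let $\Delta\subset\R\times[-1,1]$ be a lattice polygon with the origin in its interior. Let $C_1,\dots,C_n$ be the vanishing cycles of a generic $W$ with Newton polygon $\Delta$. Suppose that $C'_1,\dots,C'_m$ are simple closed curves on $F$, none bounding a disc, such that
\begin{equation}\label{eq}
T_{C'_1}\cdots T_{C'_m}=\varphi .
\end{equation}
Then $m=n$. Moreover, PL moves and an orientation-preserving homeomorphism of $F$ carry $(C'_a)$ to $(C_a)$, up to isotopy.
\end{theorem}

Thus the quivers $C'_a\cdot C'_b$ of the solutions of (\ref{eq}) are exactly the PL transforms of the mirror quiver. The genus is arbitrary, and no symmetry is assumed of the curves $C'_a$.

The Diophantine equations of \cite{FHHI} see only the action of (\ref{eq}) on homology. Our second result shows that this is too little already in genus two.

\begin{theorem}\label{sharp}
There is an upper unitriangular integer matrix which is congruent over $\Z$ to the soliton matrix of $\PP^2_{[1,2,2]}$, that is, of $\C^3/\Z_5$, but is not related to it by PL moves and changes of sign.
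\end{theorem}

Congruent matrices have the same Cecotti-Vafa polynomial and the same greatest common divisor of intersection numbers. They also give the same $M$. So none of the invariants used in \cite{FHHI} separates the two classes. Eliseev \cite{Eli} has found inequivalent exceptional bases for $\PP^4$ and $\PP^6$ by a congruence argument. Our example is for a surface, and is detected by a winding number.

The plan is the following. Section \ref{branch} encodes the vanishing cycles in a branch curve. Section \ref{ruling} builds a four-manifold from a solution of (\ref{eq}) and extracts a branch curve from it. Section \ref{deform} deforms this curve to an algebraic one and proves Theorem \ref{main}. Section \ref{Z5} treats $\C^3/\Z_5$ and proves Theorem \ref{sharp}. Section \ref{end} lists what remains open.

The method of capping off a four-manifold and filling it with holomorphic spheres is due to Gromov and McDuff \cite{Gro,McD}. The use of a ruling to describe a branch curve by polynomials comes from \cite{ST}. In Section \ref{deform} we keep the branch curve fixed and move only a foliation by spheres. This is why no bound on the genus is needed.

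\section{Hyperelliptic Mirror Curves}\label{branch}

\subsection{Polygons of width two}

For $\Delta$ as in Theorem \ref{main} we may write
\[
W=A(s)\,y+P(s)+B(s)/y,\qquad Q:=AB .
\]
Let $(-e,0)$ be the left end of $\Delta\cap(\R\times 0)$, so that $e>0$. Near $s=0$ we have
\[
P=\alpha s^{-e}+\cdots,\qquad Q=\beta s^{-2e}+\cdots,
\]
where one of $\alpha,\beta$ may vanish. We call $W$ \emph{admissible} if
\begin{itemize}
\item its Newton polygon is $\Delta$;
\item the roots of $Q$ in $\C^*$ are simple;
\item $\alpha^2\ne4\beta$, and the analogous condition holds at $s=\infty$.
\end{itemize}
Equivalently, the polynomial on each edge of $\Delta$ has simple roots in $\C^*$, and $A,B$ have no common root there. The admissible $W$ form a Zariski open set, which is therefore connected. \emph{Generic} means admissible, with nondegenerate critical points and distinct critical values.

\subsection*{Examples:}
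The mirror of $\C^3/\Z_{2k+1}$ in \cite{FHHI} becomes, with $y=e^u$ and $s=e^{u+v}$,
\[
W=y+\frac{s}{y}+s^{-k}+\sum_{j=1}^{k-1}\lambda_js^{-j}.
\]
Here $F$ has genus $k$ and three boundary components, and $n=2k+1$. The orbifolds $\C^3/\Z_N$ with weights $(1,1,N-2)$, the $Y^{p,q}$, and the toric del Pezzos also have width two. So does every lattice polygon whose interior points are collinear and at least two in number \cite{Cas}. In particular every toric mirror curve of genus two is included.

\subsection{Vanishing cycles from the branch curve}

The critical values of $W$ along the cylinders $s=\mathrm{const}$ sweep out the \emph{branch curve}
\begin{equation}\label{R}
R=\{(s,z)\in\C^*\times\C:\ (z-P)^2=4Q\}.
\end{equation}
Its branches at $s=0$ behave as
\begin{equation}\label{ends}
z\sim(\alpha\pm2\sqrt\beta)\,s^{-e},\qquad \alpha\pm2\sqrt\beta\neq0,
\end{equation}
and similarly at $s=\infty$.

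Put $x=Ay-B/y$. Then $(s,x)$ identifies the fibre $W=z$ with the curve $x^2=(z-P)^2-4Q$, with one point removed over each root of $Q$. The removed point is $x=z-P$ over a root of $A$, and $x=-(z-P)$ over a root of $B$. This description makes sense without complex structures, and we now isolate it.

A \emph{branch datum} consists of two maps.
\begin{enumerate}
\item A double cover $s:R\to\C^*$ with deck involution $\iota$, simply branched at points $\rho_1,\dots,\rho_f$, which carry signs $\epsilon_j$.
\item A proper orientation-preserving branched covering $u:R\to\C$ with finitely many critical points, none of them a $\rho_j$, such that $u(\rho)\ne u(\iota\rho)$ whenever $\rho\neq\iota\rho$.
\end{enumerate}
An admissible $W$ gives a datum with $u=z$.

For a regular value $z$ of $u$, let $F_z$ be the surface
\[
x^2=(z-u(\rho))(z-u(\iota\rho)),\qquad s=s(\rho),
\]
with the points $x=\epsilon_j(z-u(\rho_j))$ over $s(\rho_j)$ removed. It is a punctured double cover of $\C^*$, branched at the distinct points $s(u^{-1}(z))$. These surfaces form a fibre bundle over the regular values.

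Call $u$ \emph{simple} if its critical points have local degree two and distinct values. Along a path to a critical value, two branch points then collide along an arc, and the preimage of the arc is the vanishing cycle. A distinguished system of paths gives a list of curves. We write $[u]$ for the class of this list under PL moves and orientation-preserving homeomorphisms.

\begin{lemma}\label{const}
The class $[u]$ can be defined for all branch data so as to have the following property. It is constant in any smooth one-parameter family in which the maps $u$ are uniformly proper, $du$ is invertible away from the critical points, and the critical points stay in a compact set.
\end{lemma}

\begin{proof}
Call a closed disc $\Omega\subset\C$ \emph{good} if
\begin{itemize}
\item $\partial\Omega$ contains no critical value;
\item $u^{-1}(\Omega)$ is a union of discs;
\item each component $K$ of degree $d>1$ satisfies $\iota(K)\cap u^{-1}(\Omega)=\emptyset$.
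\end{itemize}
Small discs about critical values are good. For such a $K$ the map $s$ is injective on $K$, and $s(K)$ avoids both the points $s(\rho_j)$ and the images of the other components. We may replace $u|_K$ by any branched covering $K\to\Omega$ with the same boundary values, and we still have a datum. By doing so in small good discs we make $u$ simple. Define $[u]$ to be the class of the result.

Now let $u$ be simple, $\Omega$ good and $z\in\partial\Omega$. For each $K$, paths from $z$ inside $\Omega$ produce $d-1$ arcs in the disc $s(K)$. Their ends lie among the $d$ boundary points $s(K\cap u^{-1}(z))$. Such an arc is determined up to isotopy by its ends, that is, by a transposition. The product of these transpositions is the $d$-cycle given by the monodromy along $\partial\Omega$.

By the classical theorem of Clebsch and Hurwitz, all factorizations of a $d$-cycle into $d-1$ transpositions are related by Hurwitz moves. Arcs belonging to different $K$ are disjoint. Hence, up to moves, this part of the list depends only on the discs $s(K)$ with their marked boundary points. Its transport to the base point does not involve the interior of $\Omega$. So $[u]$ is independent of the replacements.

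In a family, choose disjoint good discs about the critical values at one value of the parameter. For nearby values they remain good and contain all critical values, and the coverings over their complement vary by isotopy. By what we have just shown, $[u]$ is locally constant.
\end{proof}

The asymptotics (\ref{ends}) are locally uniform in $W$, so the lemma applies along paths of admissible polynomials. \emph{All admissible $W$ therefore define one class, namely that of $(C_1,\dots,C_n)$.}

\section{From a Factorization to a Ruled Surface}\label{ruling}

Fix a solution of (\ref{eq}). Besides positivity of intersections, the adjunction formula and Gromov compactness, we use three standard results.
\begin{itemize}
\item[(a)] Let $\pi:X\to\PP^1$ be a $J$-holomorphic map from a closed almost complex manifold, and let $c\in H^2(X;\R)$. Suppose each fibre has a neighbourhood on which $c$ is represented by a closed form taming $J$ on $\ker d\pi$. Then some symplectic form tames $J$ \cite[Theorem 3.1]{Gompf}. For a smooth or nodal fibre, with $J$ standard near the node, such a local form exists if $c$ is positive on each component \cite[\S10.2]{GS}.
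\item[(b)] A closed symplectic four-manifold containing a symplectically embedded sphere of square zero has $b_2^+=1$ \cite{McD}.
\item[(c)] For any smooth $J$ on a four-manifold, an embedded $J$-holomorphic sphere of square zero is a leaf of a smooth foliation of a neighbourhood by such spheres. The foliation varies smoothly with $J$ \cite{Gro,McD,HLS}.
\end{itemize}

\subsection{Compactification}

Let $Y$ be a smooth projective toric surface whose fan refines the normal fan of $\Delta$ and contains the rays through $(0,\pm1)$. Then $s$ extends to a morphism $Y\to\PP^1$. The toric boundary is
\[
D=H_+\cup H_-\cup\Phi,
\]
where $H_+=\{y=\infty\}$ and $H_-=\{y=0\}$ are sections, and $\Phi$ is the union of the fibres over $0$ and $\infty$.

Since the origin is interior to $\Delta$, the function $W$ has a pole along every component of $D$. Its points of indeterminacy, the \emph{base points}, are the roots of the edge polynomials. Near each of them $W=g/\xi^h$ in holomorphic coordinates $(g,\xi)$ with $D=\{\xi=0\}$. On $H_\pm$ we have $h=1$. Blowing up $h$ times at each base point gives a morphism $\pi:\widehat Y\to\PP^1$. The preimage $\widehat D$ of $D$ consists of $\pi^{-1}(\infty)$ and one section for each boundary component of $F$.

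Take a disc containing all finite critical values, and remove thin neighbourhoods of the sections from its preimage. What is left is a compact subset of $(\C^*)^2$. It is a Lefschetz fibration with fibre $F$ and boundary monodromy $\varphi$. By (\ref{eq}), the Lefschetz fibration over the disc with vanishing cycles $C'_a$ has the same fibred boundary, so we may glue it in instead. We obtain $\pi':\widehat Y'\to\PP^1$ and, after blowing down again, a closed manifold $Y'$ with a map $W':Y'\setminus D\to\C$. Near $D$ the pair $(Y',W')$ coincides with $(Y,W)$.

Choose an almost complex structure $J$ on $\widehat Y'$ which makes $\pi'$ holomorphic, is the given one near $\widehat D$, and is standard in Lefschetz charts at the nodes. This is possible because at a regular point of $\pi'$ the choices form a contractible set. It descends to $Y'$.

\begin{lemma}\label{tame}
Some symplectic form on $\widehat Y'$ tames $J$.
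\end{lemma}

\begin{proof}
There is an ample divisor $\sum a_i\widehat D_i$ on $\widehat Y$ with a positive coefficient on every component of $\widehat D$. Indeed, start from such a toric divisor on $Y$. At each blow-up, subtract the exceptional curve from a large multiple of the pullback.

Let $G$ be the sum of those components of finite fibres of $\pi'$ which meet no section in $\widehat D$. They have square $-1$ and lie in different fibres. For small $\varepsilon>0$, the class $c$ dual to $\sum a_i\widehat D_i-\varepsilon G$ is positive on every component of every finite fibre. Near the fibre at infinity, $c$ is represented by a K\"ahler form of $\widehat Y$. Now apply (a).
\end{proof}

\subsection{The ruling}

Let $U=\{|s|<\varepsilon\}\cup\{|s|>1/\varepsilon\}$ be a neighbourhood of $\Phi$, so small that $Y'$ and $Y$ agree near its closure and $U\setminus\Phi$ contains no base point. The fibres of $s$ in $U\setminus\Phi$ are holomorphic spheres of square zero. By Lemma \ref{tame} and (b), $b_2^+(Y')=1$.

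It follows that every homology relation among the components of $D$ in $Y$ also holds in $H_2(Y';\mathbb{Q})$. For let $Z$ be a combination of components which vanishes in $Y$. Then $Z$ is orthogonal to all components of $D$ in $Y'$ as well. So $Z^2=0$, and $Z$ is orthogonal to a class of positive square. Since $b_2^+=1$, this forces $Z=0$.

We apply this to the divisors of $s$ and $y$. The first shows that the fibres of $s$ near $0$ and near $\infty$ have the same rational class $\ell$ in $Y'$. The second shows that
\begin{equation}\label{balance}
Z\cdot H_+=Z\cdot H_-\quad\text{for every cycle $Z$ disjoint from $\Phi$.}
\end{equation}
Call an embedded $J$-holomorphic sphere in $Y'\setminus\Phi$ of class $\ell$ a \emph{leaf}.

\begin{lemma}\label{leaves}
The leaves are the fibres of a smooth sphere bundle $Y'\setminus\Phi\to\mathcal{M}$, where $\mathcal{M}$ is a cylinder. The curves $H_\pm\setminus\Phi$ are sections.
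\end{lemma}

\begin{proof}
Since $\ell^2=0$, distinct leaves are disjoint. In particular a leaf which meets $U$ is a fibre of $s$. By (c) the union of the leaves is open and smoothly foliated. We show that it is closed in the connected manifold $Y'\setminus\Phi$.

It suffices to consider a point outside $\overline U$ which is a limit of points on distinct leaves. We may assume that these leaves avoid $U$ and the base points. They lift to $\widehat Y'$, where they have the same area. Take a Gromov limit there and project it to $Y'$. We get a connected union of holomorphic spheres $\sum m_iZ_i$ of class $\ell$, which contains the given point and avoids $U$.

No $Z_i$ equals $H_\pm$, since these meet $U$. As $\ell\cdot H_+=1$, exactly one component $Z_1$ meets $H_+$, and $m_1=1$. By (\ref{balance}) any other $Z_i$ avoids $H_-$ too, and hence all of $D$. The holomorphic function $W'$ is then constant on $Z_i$. But a fibre of $W'$ contains a closed sphere only if its vanishing cycle bounds a disc, which we have excluded. So the limit is the single sphere $Z_1$, and it is embedded by the adjunction formula.

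Finally, each leaf meets each of $H_\pm$ once and transversally. This identifies $\mathcal{M}$ with $H_+\setminus\Phi$.
\end{proof}

\subsection{The superpotential along the leaves}\label{along}

Locally over $\mathcal{M}$, choose a smooth coordinate $y$ which is holomorphic on each leaf, with $y=\infty$ on $H_+$ and $y=0$ on $H_-$. On a leaf, $W'$ is meromorphic with at most simple poles at these two points. Hence
\[
W'=A'y+P'+B'/y .
\]
The coefficients are smooth by Cauchy's formula. The functions $P'$ and $Q'=A'B'$ do not depend on the choice of $y$, and they equal $P$ and $Q$ near the ends of $\mathcal{M}$.

Near a base point on $H_+$ we have $W'=g/\xi$. So $A'$ is the product of $g|_{H_+}$ and a smooth nowhere-vanishing function. Elsewhere $A'\neq0$. The same holds for $B'$ and $H_-$.

Furthermore $A'$ and $B'$ have no common zero. Otherwise $W'$ would be constant on a leaf through two base points. Its proper transform would be a component of square $-2$ in a finite fibre of $\pi'$. These fibres have at most one node, so their components have square $0$ or $-1$.

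Give $\mathcal{M}$ a complex structure which is that of $H_+$ near the zeros of $A'$, that of $H_-$ near the zeros of $B'$, and the original one near the ends. By uniformization $\mathcal{M}\cong\C^*$. From now on $s$ denotes this new coordinate. Near each end it is the old one times a holomorphic unit. We have obtained:
\begin{itemize}
\item $P'$ and $Q'$ are smooth on $\C^*$ and meromorphic near $0$ and $\infty$, with the same orders there as $P$ and $Q$;
\item $Q'$ has as many zeros $s_j$ in $\C^*$ as $Q$, and near each of them it is $s-s_j$ times a smooth nowhere-vanishing function.
\end{itemize}

Define $R$ by (\ref{R}) with $P',Q'$ in place of $P,Q$. It is a smooth surface, whose tangent plane over each $s_j$ is vertical, that is, tangent to $s=\mathrm{const}$. Put $u=z|_R$. The formulae
\[
y=\frac{z-P'}{2A'},\qquad \frac1y=\frac{z-P'}{2B'}
\]
define a smooth map $R\to Y'\setminus\Phi$, also over the $s_j$. Away from the $s_j$ it sends $(s,z)$ to the point of the leaf at which $W'$ has the critical value $z$.

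At the image of $\rho\in R$, the structure $J$ makes the normal space to the leaf a complex line. This gives a complex structure $j_\rho$ on $T_{s(\rho)}\C^*$. It is smooth in $\rho$, positively oriented, and standard near the ends. Away from the $s_j$, the differential $dW'$ kills the tangent space to the leaf at this point. The induced map on the normal space is the derivative of $u$ with respect to $s$. Since $W'$ is $J$-holomorphic,
\begin{equation}\label{linear}
du\circ j_\rho=i\,du .
\end{equation}

So $u$ is a positively oriented branched covering. It is proper by (\ref{ends}), and we have a branch datum. The Morse lemma along the leaves gives local coordinates $(s,w)$ in which $W'=u(s)+w^2$. Hence $u$ has the same critical points and values as $W'$, and it is simple. The description of the fibres in Section \ref{branch} was made one cylinder at a time, so it applies to $W'$. \emph{Thus $[u]$ is the class of $(C'_1,\dots,C'_m)$.}

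\section{Deforming to a Laurent Polynomial}\label{deform}

We regard $R$ as a surface in $\PP^1_s\times\PP^1_z$ and make it holomorphic in two ways.

\subsection{Two almost complex structures}

Extend $j_\rho$ to a smooth family $j(s,z)$ of positively oriented complex structures on $T_s\PP^1$, standard outside a compact subset of $\C^*\times\C$. Put
\[
J_1=j(s,z)\oplus i .
\]
By (\ref{linear}), $R$ is $J_1$-holomorphic. So are the spheres $z=\mathrm{const}$.

Next let $Q_0$ be a Laurent polynomial with simple roots $s_j$ and the same order at $0$ as $Q'$. It has the same order at $\infty$ as well, because $Q'$ has the same number of zeros and the same orders as $Q$. The ratio $Q'/Q_0$ is smooth and nowhere zero on the sphere, so it equals $e^{2\theta}$ for a smooth function $\theta$. Write
\[
e^{-\theta}P'=P_0+\gamma,
\]
where $P_0$ is the sum of the polar parts at $0$ and $\infty$. Both $\theta$ and $\gamma$ are smooth on $\PP^1$ and holomorphic near $0$ and $\infty$. The diffeomorphism
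\[
\Psi(s,z)=(s,\ e^{-\theta}z-\gamma)
\]
carries $R$ to the algebraic curve $(z-P_0)^2=4Q_0$. Let $J_0$ be the pullback by $\Psi$ of the standard complex structure.

Factor $Q_0=A_0B_0$, where $A_0$ vanishes at the zeros of $A'$ and has the same order at $0$ as $A$. Then
\[
W_0=A_0y+P_0+B_0/y
\]
has Newton polygon $\Delta$. At each end the pair $(\alpha,\beta)$ has been multiplied by $(\lambda,\lambda^2)$ for some $\lambda\ne0$. So $W_0$ is admissible, and $\Psi(R)$ is its branch curve.

\subsection{Moving the horizontal spheres}

For both $J_0$ and $J_1$, the following are holomorphic: the vertical spheres, with their standard structure; the sphere $z=\infty$; and $R$. Both structures are standard for $s$ near $0$ and $\infty$. Both are block triangular with positively oriented diagonal blocks. Hence both are tamed by $\omega_z+\kappa\,\omega_s$ for large $\kappa$, where $\omega_z,\omega_s$ are area forms on the two factors.

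It follows that $N_\tau=(1-\tau)J_0+\tau J_1$ has no real eigenvalue for $0\le\tau\le1$. As in \cite{Gompf} we may define
\[
J_\tau=N_\tau(-N_\tau^2)^{-1/2}.
\]
A plane invariant under $J_0$ and $J_1$ is invariant under $J_\tau$, and $J_\tau=J_0$ wherever $J_0=J_1$. So every $J_\tau$ has all the properties just listed, after $\kappa$ is enlarged.

Any $J_\tau$-holomorphic curve has nonnegative intersection with a vertical sphere and with $z=\infty$. Hence the class of the sphere $z=\infty$ cannot split in a Gromov limit. By compactness and (c), the $J_\tau$-holomorphic spheres in this class foliate $\PP^1\times\PP^1$, smoothly in $\tau$. We call them \emph{horizontal}. Each is a graph over $\PP^1_s$.

Let $\zeta_\tau(s,z)$ be the $z$-coordinate at $s=0$ of the horizontal sphere through $(s,z)$. For fixed $s$, this is a diffeomorphism of $\PP^1_z$ fixing $\infty$. Set
\[
u_\tau=\zeta_\tau|_R:R\to\C .
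\]
We check that these maps, with the fixed cover $s:R\to\C^*$ and the fixed signs, satisfy the hypotheses of Lemma \ref{const}.
\begin{enumerate}
\item They are uniformly proper, because $z\to\infty$ at the ends of $R$. They separate $\rho$ from $\iota\rho$, because $\zeta_\tau(s,\cdot)$ is injective. They are regular at the $\rho_j$, where $R$ is vertical.

\item The differential $du_\tau$ is the composite of two maps. The first is the complex-linear projection from $TR$ to the normal space of the horizontal sphere. The second is an orientation-preserving isomorphism of bounded distortion. So $u_\tau$ is quasiregular. Being proper, it is nonconstant on each component of $R$, and by Stoilow factorization \cite[Ch.~5]{AIM} it is a branched covering.

\item Where $du_\tau$ is not invertible, $R$ is tangent to a horizontal sphere. The intersection multiplicity is then at least two, so the point is critical.

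\item There are no tangencies near the ends. Put $w=1/z$, and write the horizontal spheres near $z=\infty$ as $w=h_\tau(s,c)$, where $c$ is the value of $w$ at $s=0$. We have $h_\tau(s,0)=0$, and $h_\tau(s,\cdot)$ is a local diffeomorphism. So $|\partial_sh_\tau/h_\tau|$ is bounded, uniformly in $\tau$ and in small $c\neq0$. Along $R$, however, (\ref{ends}) gives $d\log w/ds\sim e/s$ as $s\to0$. The end $s=\infty$ is treated in the same way.
\end{enumerate}

Therefore $[u_1]=[u_0]$. Now $u_1=u$, whose class is that of $(C'_a)$ by Section \ref{along}. On the other hand, $u_0$ is a complex affine function of $e^{-\theta}z-\gamma$. So $[u_0]$ is the class of the admissible polynomial $W_0$, which is that of $(C_a)$ by Section \ref{branch}. This proves Theorem \ref{main}. \qed

\medskip
One cannot in general discard boundary components of $F$. Auroux \cite{Aur} showed that on a torus with a single boundary component, the mirrors of $\mathbb{F}_0$ and $\mathbb{F}_1$ give inequivalent factorizations of the same element.

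\section{Diophantine Equations and $\C^3/\Z_5$}\label{Z5}

An upper unitriangular matrix $S$ defines the form $\chi(v,v')=v^TSv'$ and the quiver matrix $S-S^T$. A basis is \emph{exceptional} if its Gram matrix for $\chi$ is upper unitriangular. PL moves act on such bases by
\[
(f_a,f_{a+1})\mapsto(f_{a+1}-\chi(f_a,f_{a+1})f_a,\ f_a),
\]
and we also allow changes of sign.

\subsection{Two bases of one lattice}

Consider
\[
S_+=\begin{pmatrix}1&2&1&2&3\\0&1&0&1&2\\0&0&1&3&6\\0&0&0&1&3\\0&0&0&0&1\end{pmatrix},
\qquad
S_-=\begin{pmatrix}1&2&11&12&13\\0&1&0&1&2\\0&0&1&3&6\\0&0&0&1&3\\0&0&0&0&1\end{pmatrix}.
\]
The collection $\cO,\dots,\cO(4)$ on $\PP^2_{[1,2,2]}$ has the Toeplitz Gram matrix with first row $(1,1,3,3,6)$. Its dual collection is obtained by PL moves and changes of sign. The Gram matrix of the dual has first row $(1,-1,-2,2,1)$, and it is the soliton matrix of \cite{FHHI}.

Apply moves to the pairs $(\cO,\cO(1))$ and $(\cO(2),\cO(3))$. Then exchange the orthogonal vectors $\cO$ and $\cO(3)-\cO(2)$, and change two signs. We arrive at the basis
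\[
e_1=\cO-\cO(1),\qquad e_2=\cO(2)-\cO(3),\qquad O_j=\cO(2j)\quad(j=0,1,2),
\]
whose Gram matrix is $S_+$. So $S_+$ lies in the class of the orbifold.

Put $p=O_0-2O_1+O_2$ and $H=O_1-O_0$. Then $\chi(p,v)=\chi(v,p)$ for all $v$. This linear function is $0$ on the $e_i$ and $1$ on the $O_j$. Moreover
\[
\chi(e_i,H)=1,\quad \chi(H,e_i)=0,\quad \chi(O_0,H)=2,\quad\chi(H,O_0)=\chi(H,H)=-1 .
\]
Define
\[
e_1'=-e_1,\qquad e_2'=-e_2-6p,\qquad O_j'=O_0-jH-6e_2-c_jp,
\]
with $(c_0,c_1,c_2)=(18,20,21)$. The vectors $e_i'$ pair with each other as the $e_i$ do, and
\begin{gather*}
\chi(e_1',O_j')=11+j,\qquad\chi(e_2',O_j')=j,\qquad\chi(O_j',e_i')=0,\\
\chi(O_i',O_j')=37+i+4j-ij-c_i-c_j .
\end{gather*}
So the Gram matrix of the new vectors is $S_-$. Taking determinants shows that they form a basis, and hence
\[
S_-=U^TS_+U\quad\text{with } U\in GL(5,\Z).
\]
We shall need the identities
\begin{equation}\label{flip}
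O_0'-2O_1'+O_2'=p,\qquad O_1'-O_0'=-H-2p .
\end{equation}

\subsection{A winding number}

We separate the two bases by an elementary form of the Toledo invariant \cite{Tol}. Write
\[
(v,v')=\chi(v,v')+\chi(v',v),\qquad\langle v,v'\rangle=\chi(v,v')-\chi(v',v).
\]
The vector $\delta=2e_1-2e_2-p$ lies in the radical of the symmetric form. In $V=\R^5/\R\delta$, the vectors $O_0,p$ span a hyperbolic plane. The quotient $p^\perp/p$ has the basis $H,e_1$, with Gram matrix $\left(\begin{smallmatrix}-2&1\\1&2\end{smallmatrix}\right)$. So $V$ has signature $(2,2)$, and the span of the $O_j$ has signature $(1,2)$.

The set
\[
\cN=\{v\in V\setminus0:\ (v,v)\le0\}
\]
retracts onto a circle. Its fundamental group is generated by the loop
\[
\lambda(t)=p\cos t+H\sin t .
\]

\emph{Every isometry $g$ of the lattice $(\Z^5,\chi)$ preserves the class of $\lambda$.} To see this, note that the skew form has rank four, since the Pfaffian of its first four rows and columns is $5$. Its radical is spanned by $p$, so $gp=\epsilon p$ with $\epsilon=\pm1$. The vector $w=2H+e_1-e_2$ satisfies
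\[
\langle v,w\rangle=5\chi(v,p)\quad\text{for all } v.
\]
This determines $w$ up to multiples of $p$, so $gw\in\epsilon w+\R p$. In $V$ we have $w=2H+p/2$. Thus $g$ preserves the plane spanned by $p$ and $H$, together with its orientation.

Let $\widetilde\cN$ be the universal cover of $\cN$. Let $\nu$ be the lift of $v\mapsto-v$ which advances by half a turn along $\lambda$. Its powers act simply transitively on the lifts of $\pm p$.

For a vector $f$ with $(f,f)=2$, the reflection $r_f(v)=v-(v,f)f$ preserves $\cN$. Since $f^\perp$ has signature $(1,2)$, the preimage of $\cN\cap f^\perp$ in $\widetilde\cN$ is connected. So $r_f$ has a unique lift $\tilde r_f$ which fixes this preimage pointwise. Uniqueness gives
\[
\tilde r_{-f}=\tilde r_f,\qquad\tilde r_f^{\,2}=1,\qquad \tilde r_{r_f(f')}=\tilde r_f\tilde r_{f'}\tilde r_f,\qquad \nu\tilde r_f=\tilde r_f\nu .
\]
Hence, for an exceptional basis $(f_1,\dots,f_5)$, the product
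\[
\tilde c=\tilde r_{f_1}\cdots\tilde r_{f_5}
\]
is unchanged by PL moves and changes of sign.

For the basis with Gram matrix $S_+$, the last three reflections act successively as
\[
p\ \mapsto\ O_0-2O_1-O_2\ \mapsto\ O_0+2O_1-O_2\ \mapsto\ -p .
\]
The first two lifted reflections fix every lift of $\pm p$. By (\ref{flip}) the same holds for the primed basis. So in both cases there is an odd integer $T$ with
\[
\tilde c\,\tilde p=\nu^{T}\tilde p
\]
for all lifts $\tilde p$ of $\pm p$.

The integer $T$ is constant on a PL orbit of bases. Two bases with the same Gram matrix differ by an isometry. Isometries preserve $\pm p$ and the class of $\lambda$, so they preserve $T$. Thus $T$ depends only on the PL class of the Gram matrix.

Finally, $T$ can be computed inside the span of the last three basis vectors, which contains $\lambda$. The map $O_j\mapsto O_j'$ is an isometry between these spans for the two bases, and it matches the lifted reflections. By (\ref{flip}) it fixes $p$ and reverses $\lambda$. Therefore
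\[
T(S_-)=-T(S_+).
\]
As $T$ is odd, the two values differ. This proves Theorem \ref{sharp}. \qed

\subsection{The two configurations of cycles}

Following the identification of soliton and intersection numbers in \cite{FHHI}, take vanishing cycles $C_a$ of the orbifold with intersection matrix $S_+-S_+^T$. We regard them as classes on the closed curve of genus two. The product of the transvections $x\mapsto x+(x\cdot C_a)C_a$ is
\[
Mx=x+\sum_{a,b}C_a\,(S_+^{-1})_{ab}\,(x\cdot C_b).
\]

The classes $C_b'=\sum_aU_{ab}C_a$ have intersection matrix $S_--S_-^T$. Each row of this matrix has greatest common divisor one. So each $C'_b$ is primitive and is represented by a simple closed curve. The formula for $M$ is unchanged when $(C,S_+)$ is replaced by $(C',S_-)$.

\emph{We have thus two configurations of five degenerate fibres, with the same $Sp(4,\Z)$ monodromy and the same Euler form, which no PL transformation relates.} By Theorem \ref{main}, no curves on $F$ representing the classes $C'_b$ can solve (\ref{eq}).

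\section{Conclusions and Prospects}\label{end}

We have shown that the classification of quivers by monodromy survives in every genus for toric diagrams of width two, provided the monodromy is taken in the mapping class group. This includes the series $\C^3/\Z_{2k+1}$ of \cite{FHHI}. The example of $\C^3/\Z_5$ shows that homological data, even the full integral Euler form, do not suffice.

Three questions remain open here. The first concerns polygons of larger width. The branch curve then acquires cusps and nodes, and our argument does not control their orientations. The second is how many PL classes share the Euler form of $\C^3/\Z_5$; we have proved only that there are at least two. The third is to single out, within the class described by Theorem \ref{main}, the quivers reached by ordinary Seiberg duality. For del Pezzo surfaces this is now understood \cite{Bou,NVdB}, and it would be interesting to have the corresponding result in higher genus.

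\begin{thebibliography}{99}
\bibitem{FHHI} B.~Feng, A.~Hanany, Y.-H.~He and A.~Iqbal, \emph{Quiver theories, soliton spectra and Picard-Lefschetz transformations}, hep-th/0206152.
\bibitem{DHIZ} O.~DeWolfe, T.~Hauer, A.~Iqbal and B.~Zwiebach, \emph{Uncovering the symmetries on $[p,q]$ 7-branes: beyond the Kodaira classification}, hep-th/9812028.
\bibitem{dTVdB} L.~de Thanhoffer de V\"olcsey and M.~Van den Bergh, \emph{On an analogue of the Markov equation for exceptional collections of length 4}, arXiv:1607.04246.
\bibitem{Kuz} A.~Kuznetsov, \emph{Exceptional collections in surface-like categories}, arXiv:1703.07812.
\bibitem{HT} A.~Harder and A.~Thompson, \emph{Pseudolattices, del Pezzo surfaces, and Lefschetz fibrations}, arXiv:1808.06345.
\bibitem{Bou} P.~Bousseau, \emph{Geometric helices on del Pezzo surfaces from tilting}, arXiv:2603.22065.
\bibitem{NVdB} A.~Nordskova and M.~Van den Bergh, \emph{NCCRs of cones over del Pezzo surfaces}, arXiv:2604.11319.
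\bibitem{ST} B.~Siebert and G.~Tian, \emph{On the holomorphicity of genus two Lefschetz fibrations}, Ann.\ of Math.\ 161 (2005), math/0305343.
\bibitem{Xie} D.~Xie, \emph{On rank two theories with eight supercharges part II: Lefschetz pencils}, arXiv:2311.15986.
\bibitem{Wendl} C.~Wendl, \emph{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math.\ J.\ 151 (2010).
\bibitem{Baykur} R.~\.I.~Baykur, \emph{Inequivalent Lefschetz fibrations on rational and ruled surfaces}, arXiv:1806.00375.
\bibitem{Eli} R.~V.~Eliseev, \emph{Nontransitivity of braid group actions on exceptional bases in $K_0(\PP^n)$ for $n=4,6$}, arXiv:2609.31413.
\bibitem{Gro} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent.\ Math.\ 82 (1985).
\bibitem{McD} D.~McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J.\ Amer.\ Math.\ Soc.\ 3 (1990).
\bibitem{Cas} W.~Castryck, \emph{Moving out the edges of a lattice polygon}, Discrete Comput.\ Geom.\ 47 (2012).
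\bibitem{Gompf} R.~Gompf, \emph{Toward a topological characterization of symplectic manifolds}, J.\ Symplectic Geom.\ 2 (2004).
\bibitem{GS} R.~Gompf and A.~Stipsicz, \emph{4-Manifolds and Kirby Calculus}, AMS, 1999.
\bibitem{HLS} H.~Hofer, V.~Lizan and J.-C.~Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J.\ Geom.\ Anal.\ 7 (1997).
\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton, 2009.
\bibitem{Aur} D.~Auroux, \emph{Factorizations in $SL(2,\Z)$ and simple examples of inequivalent Stein fillings}, arXiv:1311.0847.
\bibitem{Tol} D.~Toledo, \emph{Representations of surface groups in complex hyperbolic space}, J.\ Differential Geom.\ 29 (1989).
\end{thebibliography}

\end{document}
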